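# The triangular vortex lattice of a holographic superconductor at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the preferred vortex configuration near the upper critical field of the (2+1)-dimensional probe holographic superconductor. Its free energy is nonlocal, and the triangular lattice has been shown analytically to minimize it only in the long-wavelength limit. We show that, at leading order in the distance from the critical field, the triangular lattice is the unique minimizer at every temperature $0<T<T_c$. The comparison covers periodic configurations with any number of vortices per cell. The quartic coefficient is always positive, so the onset is continuous along the whole critical line. The interaction is partly attractive, and the result does not follow from universal optimality of the triangular lattice alone. We obtain it from a bound on the bulk response and from new sum rules for the lowest Landau level.

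## I. Introduction

Holographic superconductors [1,2] allow one to study vortex matter outside the range of the Ginzburg–Landau (GL) theory. Maeda, Natsuume and Okamura [3] constructed vortex lattices near the upper critical field $B_{c2}$ and expressed their free energy through a nonlocal coefficient $\Gamma$. For $B_{c2}\ll T^2$, which requires $T\simeq T_c$, it becomes proportional to the Abrikosov ratio $\beta$. In this limit they concluded that the triangular lattice is the best lattice with one vortex per cell.

Later numerical work found triangular lattices at selected parameters, with backreaction [4] and with a dynamical boundary gauge field [5]. The dual GL theory was developed in Ref. [6]. As emphasized in Ref. [4], the GL argument does not determine the lattice at lower temperatures. For a different model, the SU(2) plasma, Strydom [7] showed that the probe interaction is completely monotone, so that Montgomery's theorem [8] selects the triangular lattice among Bravais lattices.

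There has also been recent progress beyond Bravais lattices. The universal optimality of the triangular lattice, conjectured in Ref. [9], was proved in Ref. [10]. From that proof, Di Fratta and Slastikov [11] and Cheng [12] derived $\beta\ge\beta_\triangle\simeq1.1596$ for all periodic states in the lowest Landau level (LLL). Their argument extends to completely monotone kernels. The holographic kernel is not of this type, since it becomes negative at large momentum. The results of Ref. [13] for other potentials concern Bravais lattices.

In this paper, we remove both restrictions of Ref. [3]. For every $0<T<T_c$ and every periodic LLL state, we show that
$$\Gamma-\Gamma_\triangle\ \ge\ C(T)\,(\beta-\beta_\triangle),\qquad C(T)>0,\qquad\Gamma_\triangle>0 .$$
The new input is that a pair in the triangular condensate never has relative angular momentum $4,10,16,\dots$. In any other state, the weights of these angular momenta are nonnegative.

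Section II gives the free energy and a bound on its kernel. In Sec. III, we derive a maximum principle and two sum rules for the LLL. These are combined in Sec. IV, and we conclude in Sec. V. The elementary estimates are collected in two appendices.

## II. Free energy and its kernel

### A. Periodic configurations

We use the model of Ref. [3]. It has a Maxwell field and a scalar $\Psi=u\Phi/L$ with $m^2L^2=-2$ on the planar AdS$_4$ black hole, and the condensate has dimension two. We choose units $4\pi T/3=1$ and put $h=1-u^3$. The static free energy is the stationary value of
$$\Omega=\mathcal N\!\int\! d^2x\,du\Big[\frac h2(\partial_uA_i)^2+\frac{F_{xy}^2}2-\frac{(\partial_uA_t)^2}2-\frac{(\partial_iA_t)^2}{2h}+h|\partial_u\Phi|^2+|D_i\Phi|^2+\Big(u-\frac{A_t^2}h\Big)|\Phi|^2\Big],$$
where $\mathcal N>0$ is a constant. From now on $B$ stands for $B_{c2}$, and the applied field is $(1-\epsilon)B$.

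At onset, $A_t=A:=\mu(1-u)$ and $\Phi=\phi(u)\gamma(\mathbf x)$, with $\gamma$ in the LLL. The profile is the ground state of
$$(\mathcal L+u+B)\phi=W\phi,\qquad \mathcal L:=-\partial_uh\partial_u,\qquad W:=A^2/h.\tag{2.1}$$
It vanishes at $u=0$ and is regular at $u=1$. We write $n=\phi^2$ and normalize $\int_0^1n\,du=1$.

Let $\gamma\ne0$ be periodic up to gauge transformations, with any number of flux quanta per cell. Let $\sigma_{\mathbf k}$ be the Fourier coefficients of $\sigma=|\gamma|^2$, and let a bar denote the cell average.

A perturbation of the gauge field couples to the condensate through $n\sigma(\delta F_{xy}-2A\,\delta A_t/h)$. Eliminating it mode by mode gives the free energy density relative to the normal state,
$$\mathcal N\Big(-\epsilon B\bar\sigma+\frac12\Gamma\bar\sigma^2\Big),\qquad\Gamma=\sum_{\mathbf k}V(k^2)\frac{|\sigma_{\mathbf k}|^2}{\bar\sigma^2}.\tag{2.2}$$
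Here $V=V_E-V_M$, with
$$V_E=\max_{\psi(0)=\psi(1)=0}\int_0^1\Big(\frac{4An\psi}h-\psi'^2-\frac{k^2\psi^2}h\Big)du,\qquad V_M=k^2\int_0^1nf\,du,\tag{2.3}$$
and $f$ is the regular solution of $(\mathcal L+k^2)f=n$ with $f(0)=0$.

This is the coefficient $\Gamma$ of Ref. [3], written in momentum space. For $\Gamma>0$ and $\epsilon>0$, the minimum of Eq. (2.2) over $\bar\sigma$ is $-\mathcal N\epsilon^2B^2/2\Gamma$. The problem is thus to minimize $\Gamma$.

Expanding both responses in radial eigenfunctions as in Ref. [3], one has
$$V(k^2)=\sum_j\frac{\varpi_j}{k^2+m_j^2}-\int_0^1n^2du,\qquad\varpi_j\ge0,\quad m_j^2>0.\tag{2.4}$$
The last term is a contact attraction. It comes from writing $k^2/(k^2+m_j^2)=1-m_j^2/(k^2+m_j^2)$ in $V_M$.

### B. A bound on the kernel

We now show that the attraction dominates only above $k^2=4B$:
$$V(4B)>0\qquad(0<T<T_c).\tag{2.5}$$
We need three estimates from Appendix A. With $U(u):=\frac25(3-u)^2$, they are
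$$\int hf'^2\ge\int Uf^2,\qquad(hW')'\le\mu^2\min\big(\tfrac{13}5,U\big),\qquad\mu^2\le17+\tfrac92B.\tag{2.6}$$

Set $k^2=4B$ and define
$$X=\int Wnf,\qquad Y=\int nf,\qquad Z=\frac12\int(hW')'f^2 .$$
Since $A''=0$, integration by parts gives $\int[((Af)')^2+k^2Wf^2]=X+Z$. Taking $\psi\propto Af$ in Eq. (2.3), we get
$$V(4B)\ge\frac{4X^2}{X+Z}-4BY.$$
It is therefore enough to show that $X(X-BY)>BYZ$.

First, $f\ge0$ by the maximum principle. Multiplying Eq. (2.1) by $f\phi$ and integrating gives
$$X-BY=\int fh\phi'^2+\int n\big(\tfrac12\mathcal Lf+uf\big).$$
We drop the first term and substitute $n=\mathcal Lf+k^2f$:
$$X-BY-\tfrac74Y\ge\tfrac12\!\int\![\mathcal Lf-(3-u)f]^2+\Big(\tfrac54+\tfrac{k^2}2\Big)\!\int\!(hf'^2-Uf^2)+\tfrac{k^2}5\!\int\!\big(u-\tfrac12\big)^2f^2\ge0 .$$

Second, $Y=\int(hf'^2+k^2f^2)\ge\int(U+k^2)f^2$. Hence Eq. (2.6) gives $Z\le1.3\mu^2Y/(4B+2.6)$.

The required inequality now follows from
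$$\tfrac74\big(B+\tfrac74\big)(4B+2.6)-1.3B(17+4.5B)=1.15B^2-5.3B+7.9625>0,$$
which holds because the discriminant is negative. This proves Eq. (2.5).

## III. Correlations in the lowest Landau level

### A. Preliminaries

In the LLL, $e^{i\mathbf k\cdot\mathbf x}$ acts as $e^{-k^2/4B}$ times a unitary magnetic translation. Thus
$$|\sigma_{\mathbf k}|^2/\bar\sigma^2=S_{\mathbf k}e^{-K},\qquad K:=k^2/2B,\qquad0\le S_{\mathbf k}\le S_0=1 .$$
For $\mathrm{Re}\,t>0$, define
$$\Theta(t)=\sum_{\mathbf k}S_{\mathbf k}e^{-tK}.$$
Then $\Theta(1)=\overline{\sigma^2}/\bar\sigma^2=\beta$ and $\Theta(\infty)=1$. We use the abbreviations
$$p=\frac\pi{\sqrt3},\qquad\xi=t-1,\qquad q=e^{-pt},\qquad v=e^{-p\xi},\qquad w=\frac{t-1}{t+1}.$$

In the symmetric gauge, $\gamma=G(\zeta)e^{-|\zeta|^2/2}$, where $G$ is entire and $\zeta=\sqrt{B/2}\,(x+iy)$. Following Haldane [14], we expand a pair in relative angular momentum. With $\zeta_\pm=(\zeta_1\pm\zeta_2)/\sqrt2$,
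$$\gamma(\zeta_1)\gamma(\zeta_2)=\sum_{m\ \rm even}\gamma_m(\zeta_+)\frac{\zeta_-^m}{\sqrt{m!}}e^{-|\zeta_-|^2/2}.$$
Average the squared modulus over $\zeta_+$ and over the phase of $\zeta_-$. Using $e^sJ_0(2\sqrt{sy})=\sum_mL_m(y)s^m/m!$, one finds
$$P_m:=\overline{|\gamma_m|^2}/\bar\sigma^2=\sum_{\mathbf k}S_{\mathbf k}e^{-K}L_m(2K).$$
The generating function of the Laguerre polynomials then gives
$$\Theta(t)=\frac2{t+1}\sum_{m\ \rm even}P_mw^m,\qquad P_m\ge0.\tag{3.1}$$
In particular, $\Theta(1/t)=t\Theta(t)$ and $\Theta'(1)=-\Theta(1)/2$.

For any function of $t$, put $\tilde\Theta(z)=(4/z)\,\Theta(i\sqrt3+4/z)$. The map $t\mapsto i\sqrt3+4/(t+i\sqrt3)$ sends $w$ to $e^{i\pi/3}w$. For real $t>0$, we therefore have two nonnegative quantities:
$$\delta_1(t):=\Theta(t)-\mathrm{Re}\,\Theta(t+i\sqrt3)=\sum_{\mathbf k}S_{\mathbf k}e^{-tK}(1-\cos\sqrt3K),\tag{3.2}$$
$$\delta_2(t):=\Theta(t)-\mathrm{Re}\,\tilde\Theta(t+i\sqrt3)=\frac6{t+1}\sum_{m\equiv4\ ({\rm mod}\ 6)}P_mw^m.\tag{3.3}$$
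In the second line we used that $1-2\cos[(m-1)\pi/3]$ equals $0,0,3$ for $m\equiv0,2,4$.

To describe the triangular lattice, we use the cubic theta functions [15]
$$a(Q)=\sum_{j,l\in\mathbb Z}Q^{j^2+jl+l^2},\qquad b=\tfrac32a(Q^3)-\tfrac12a(Q),\qquad c^3=a^3-b^3 .$$
They satisfy
$$a(e^{-pz})=\tfrac2z\,a(e^{-4p/z}),\qquad b(e^{-pz})=\tfrac2z\,c(e^{-4p/z}),\qquad a(Q)+a(-Q)=2a(Q^4).\tag{3.4}$$

The triangular lattice has $\Theta_\triangle(t)=a(q^2)$. Its period is $i\sqrt3$, so $\delta_1=0$. Moreover $\tilde\Theta_\triangle(z)=\Theta_\triangle(z/4)$, and the last identity in Eq. (3.4) gives $\delta_2=0$. Both quantities thus measure the deviation from the triangular lattice.

Let $D=\Theta-\Theta_\triangle$. From earlier work we take the inequality
$$D(t)\ge0\qquad(t>0).\tag{3.5}$$
For one vortex per cell, this is Montgomery's theorem [8]. In general it follows from the following theorem of Ref. [10]. For each $t>0$ there is a radial Schwartz function $f_t(\mathbf y)\le e^{-\pi t|\mathbf y|^2}$ on $\mathbb R^2$ with $\hat f_t\ge0$ and $\hat f_t(0)-f_t(0)=\Theta_\triangle(t)-1$.

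The deduction is that of Refs. [11,12]. Put $\mathbf y=\mathbf k/\sqrt{2\pi B}$. The relation $\Theta(1/t)=t\Theta(t)$ says that $\sum S_{\mathbf k}f=\sum S_{\mathbf k}\hat f$ for Gaussians. By density, this holds for all radial Schwartz functions. Then
$$\Theta(t)-1\ge\sum_{\mathbf k\ne0}S_{\mathbf k}f_t\ge\hat f_t(0)-f_t(0),$$
which is Eq. (3.5).

### B. A maximum principle

Let $\mathcal T$ be the curvilinear triangle with vertices $t=1,\infty,i\sqrt3$. Its sides are

- the real half-line $t\ge1$,
- the half-line $\mathrm{Im}\,t=\sqrt3$, on which $z:=4/(t-i\sqrt3)$ is positive,
- the arc $\arg w=\pi/3$, on which $z=t'+i\sqrt3$ with $t'\ge1$.

In the variable $\frac12+it/(2\sqrt3)$, it is half a fundamental domain of $\Gamma_0(3)$. By the valence formula, the weight-one form $a(-q)$ vanishes there only at $t=1$, where it has a simple zero.

Put $\varrho=\sup_{t\ge1}\Theta/\Theta_\triangle\ge1$ and $F=\varrho\,\Theta_\triangle-\Theta$. Then $F\ge0$ for all $t>0$. Consider
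$$H(t)=\frac{F(t)}{a(-q)}=\frac{\tilde F(z)}{2a(e^{-pz})}$$
on the union of $\mathcal T$ and its mirror image in the real axis.

On the second and third sides, $a(e^{-pz})>0$. There $\mathrm{Re}\,\tilde F$ equals $(4/z)(F+\delta_1)(4/z)$ and $(F+\delta_2)(t')$, respectively. Hence $\mathrm{Re}\,H\ge0$ on the boundary.

The function $H$ is bounded at $\infty$ and at $\pm i\sqrt3$, since $|\Theta(t)|\le\Theta(\mathrm{Re}\,t)$. At $t=1$ it has at most a simple pole, in a corner of angle $2\pi/3$. By the Phragmén–Lindelöf principle, either $F\equiv0$ or $\mathrm{Re}\,H>0$ in the interior.

In the second case, the supremum is not attained for $1<t<\infty$. Nor can it equal the limiting value $1$. Indeed, that would give $0\le F\le\Theta_\triangle-1=O(e^{-2pt})$, whereas a positive harmonic function on a half-strip of width $2\sqrt3$ decays no faster than $e^{-pt/2}$ along its axis.

So in both cases $\varrho=\beta/\beta_\triangle$, and
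$$F=D(1)\,\theta-D\ge0,\qquad\theta(t):=\Theta_\triangle(t)/\beta_\triangle.\tag{3.6}$$
Note that $F$ has at least a double zero at $t=1$.

### C. Sum rules

Define
$$\ell(Q)=Qa'(Q)/a(Q),\qquad E(Q)=E_2(Q^3),\qquad E_2(Q)=1-24\sum_{j\ge1}\frac{jQ^j}{1-Q^j}.$$
We use four test functions, all vanishing at $Q=0$:
$$\begin{aligned}g_1&=-\ell+\tfrac{13}{12}a+\tfrac23a^2+\tfrac34b^3-\tfrac52E,&\quad g_2&=-\ell+\tfrac76(a-1),\\ g_3&=6(a-E)-c^3/a^2,&g_4&=3\ell+\tfrac{12}5(a-E)-c^3/a^2.\end{aligned}\tag{3.7}$$
Let $g^*(t)=(4/t)\,g(e^{-4p/t})$. Equation (3.4) and the transformation law of $E_2$ give the following table, in which the functions in the second row have argument $q$.

| $g$ | $1$ | $a$ | $a^2$ | $b^3$ | $c^3/a^2$ | $\ell$ | $E$ |
|---|---|---|---|---|---|---|---|
| $g^*$ | $4/t$ | $2a$ | $ta^2$ | $t^2c^3/2$ | $2b^3/a^2$ | $1/p-t\ell$ | $4/p-tE_2/3$ |

The shift $t\to t-i\sqrt3$ changes $q$ to $-q$. We define
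$$\kappa[g](t)=g^*(t)-\mathrm{Re}\,g^*(t-i\sqrt3)+4g(q^4)-g(-q),\tag{3.8}$$
$$\mathcal R[g]=\int_0^\infty g^*\delta_1\,dt-\int_1^\infty g(-q)\,\delta_2\,dt .$$

Now integrate $g^*(t-i\sqrt3)D(t)$ counterclockwise around $\mathcal T$ and take the real part. The three sides give
$$\int_1^\infty\mathrm{Re}\,g^*(t-i\sqrt3)\,D\,dt,\qquad-\int_0^\infty g^*(D-\delta_1)\,dt,\qquad\int_1^\infty g(-q)(D-\delta_2)\,dt .$$
Folding $0<t<1$ onto $t>1$ in the second integral produces the term $4g(q^4)$ of Eq. (3.8). The vertices $\infty$ and $i\sqrt3$ do not contribute, because $D$ and $g(e^{-pz})$, respectively, decay exponentially there.

For $g_1$ and $g_2$, the function $g^*(t-i\sqrt3)$ has residue $-(1-i\sqrt3)/p$ at $t=1$. We avoid this point by a small arc of constant $|w|$. The arc runs clockwise through $\pi/3$ and contributes the real part $D(1)$. Therefore
$$\int_1^\infty\kappa[g]\,D\,dt=D(1)+\mathcal R[g]\qquad(g=g_1,g_2).\tag{3.9}$$

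For $g_3$ and $g_4$ we integrate $F$ instead of $D$, so that the double zero cancels the double pole. At large $t$, $g^*=s_gt+\text{const}$ up to exponentially small terms, with $s_g=2$ and $4/5$, respectively. The vertical segment which closes the contour then contributes $\frac32s_gF(\infty)$, and
$$\int_1^\infty\kappa[g]\,F\,dt=\tfrac32s_gF(\infty)-\mathcal R[g]\qquad(g=g_3,g_4).\tag{3.10}$$

In Appendix B we show that $\mathcal R[g]\ge0$ for all four functions.

## IV. The triangular lattice

The aim of this section is to show, for every $\lambda\ge0$, that
$$(2+\lambda)\int_0^\infty e^{-\lambda\xi}D(1+\xi)\,d\xi\ \ge\ D(1).\tag{4.1}$$
If $D(1)=0$, then $D\equiv0$ by Eqs. (3.5) and (3.6). We may thus assume $D(1)>0$ and put
$$y=D/D(1),\qquad\hat F=\theta-y .$$
Both functions lie between $0$ and $\theta$. We write $\kappa_i=\kappa[g_i]$.

### A. Light modes

Appendix B gives
$$\kappa_1\le(2+3.3\xi+4.3\xi^2)v,\qquad\kappa_2\le\tfrac72v.\tag{4.2}$$
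By Eq. (3.9), the integral of $y$ against either right-hand side is at least $1$. The second bound proves Eq. (4.1) for $3/2\le\lambda\le p$.

For $0\le\lambda<3/2$, we mix the two bounds with weights $\eta=1-2\lambda/3$ and $1-\eta$. It then suffices to show
$$(2+\lambda)e^{(p-\lambda)\xi}\ge2+\lambda+\eta(3.3\xi+4.3\xi^2).\tag{4.3}$$
Let $C_j=(2+\lambda)(p-\lambda)^j/(j!\,\eta)$. Then $C_1\ge2p$, because $\lambda\le7p/3-2$. Also $C_2\ge2.9$, because $\lambda^3-1.628\lambda^2-0.099\lambda+0.779>0$. Since $C_1C_3=\frac23C_2^2$,
$$(C_1-3.3)+C_3\xi^2\ge2\xi\sqrt{(C_1-3.3)C_3}\ge0.49\,C_2\xi\ge(4.3-C_2)\xi .$$
So the cubic Taylor polynomial of the exponential already satisfies Eq. (4.3).

### B. Heavy modes

For $\lambda=\nu p$ with $\nu\ge1$, it is more convenient to bound
$$I(\nu)=\int_0^\infty v^\nu\hat F\,d\xi .$$
The series for $\Theta_\triangle$ and $\theta'(1)=-1/2$ give
$$\theta\le0.8624+0.1377v^2,\qquad\theta'\ge-v^2/2 .$$
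By the second inequality, Eq. (4.1) follows from $I(\nu)\le J(\nu)$, where
$$J(\nu)=\frac1\lambda-\frac1{2\lambda(\lambda+2p)}-\frac1{\lambda+2}.$$

We have three bounds:
$$I(1)\le0.2151,\qquad I(2)\le0.072,\qquad I(\nu)\le0.326/\nu^2\quad(\nu\ge4).\tag{4.4}$$
The first follows from $\int vy\,d\xi\ge2/7$. The other two come from Eq. (3.10), as shown in Appendix B.

The function $\nu^2J$ increases and exceeds $0.375$ at $\nu=4$. This settles $\nu\ge4$.

Both $I$ and $J$ are Laplace transforms of nonnegative functions, so they are log-convex. Thus $\ln I$ lies below its chords and $\ln J$ lies above its tangents. After exponentiation, the tangents take the following values.

| Tangent point | Left endpoint | Right endpoint |
|---|---|---|
| $\nu=3/2$ | $>0.2167$ at $\nu=1$ | $>0.0741$ at $\nu=2$ |
| $\nu=11/4$ | $>0.0736$ at $\nu=2$ | $>0.0206$ at $\nu=4$ |

All four values exceed the bounds (4.4). Hence $I\le J$ for $1\le\nu\le4$ as well, and Eq. (4.1) is proved.

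### C. Free energy

With $\lambda_j=m_j^2/2B$, Eq. (2.4) can be rewritten as
$$V(k^2)=V(4B)+\sum_j\frac{\varpi_j}{4B+m_j^2}\Big(\frac{2+\lambda_j}{K+\lambda_j}-1\Big).\tag{4.5}$$
Substituting this into Eq. (2.2) gives
$$\Gamma-\Gamma_\triangle=V(4B)D(1)+\sum_j\frac{\varpi_j}{4B+m_j^2}\Big[(2+\lambda_j)\!\int_0^\infty\! e^{-\lambda_j\xi}D(1+\xi)\,d\xi-D(1)\Big].$$
Every square bracket is nonnegative by Eq. (4.1). Together with Eq. (2.5), we arrive at the main result. **For every $0<T<T_c$ and every periodic LLL state,**
$$\boxed{\ \Gamma-\Gamma_\triangle\ \ge\ V(4B)\,(\beta-\beta_\triangle)\ \ge\ 0,\qquad V(4B)>0.\ }\tag{4.6}$$

The minimizer is unique. If $\Gamma=\Gamma_\triangle$, then $D(1)=0$, so $D\equiv0$ and $P_4=0$. This means that the $\zeta'^4$ term of $G(\zeta+\zeta')G(\zeta-\zeta')$ vanishes. Equivalently, $\wp=-(\ln G)''$ obeys $\wp''=6\wp^2$.

Since $G$ has infinitely many zeros, $\wp$ is a translate of an equianharmonic Weierstrass function. Its poles, which are the vortices, form a triangular lattice. Flux quantization fixes the spacing, and the zeros determine a periodic LLL state up to a constant. (The states with $\beta=\beta_\triangle$ were classified by another method in Ref. [12].)

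It remains to check that $\Gamma_\triangle>0$. For the triangular lattice, every nonzero momentum has $K\ge2p>2$, and $\sum_{\mathbf k\ne0}(K-2)e^{-K}<0.27$. Each parenthesis in Eq. (4.5) therefore contributes
$$\sum_{\mathbf k}\frac{2-K}{K+\lambda_j}e^{-K}\ge\frac{2-0.27}{\lambda_j}>0 .$$

Thus $\Gamma>0$ for all periodic states. Since $\bar\sigma=\epsilon B/\Gamma$, small periodic solutions exist only below the critical field. Their free energy density satisfies
$$\frac{\Omega-\Omega_{\rm normal}}{\text{area}}\ \ge\ -\frac{\mathcal N\epsilon^2B^2}{2\Gamma_\triangle}$$
at order $\epsilon^2$, with equality only for the triangular lattice.

## V. Conclusions and discussion

We have shown that the triangular lattice is selected along the entire critical line of the probe holographic superconductor. No square, rhombic or multi-vortex structure takes over at low temperature. The bulk dynamics enters only through Eqs. (2.4) and (2.5), so the conclusion applies to any model with these two properties. An example is the same model with a repulsive $|\Psi|^4$ coupling, which adds a positive constant to $V$.

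The computer-assisted theorem of Ref. [10] is used only in Eq. (3.5), and it is not needed for Bravais lattices. Section III B does not use it at all. As a by-product, that section gives a short analytic proof of the known inequality $\beta\ge\beta_\triangle$.

As in Ref. [3], the comparison is made at order $\epsilon^2$ for each fixed cell. We have not estimated higher orders uniformly in the cell size. It would also be interesting to include backreaction. Graviton exchange adds a further attraction in the model of Ref. [7], and one may ask whether Eq. (2.5) survives its analogue here.

## Appendix A: Radial estimates

We verify the three inequalities in Eq. (2.6).

For the first, let $r=\frac25[1-(1-u)^3]$, which satisfies $r^2\le u/4$. Expanding $\int h[f'-(1/u-r)f]^2\ge0$ gives $\int hf'^2\ge\int U_0f^2$, where
$$U_0=3u-3u^2r+h(r'+2r/u-r^2).$$
Using $u(1-u)(5-8u)\ge-3/4$, we find
$$U_0-U=\frac u5\Big\{1+2(1-u)\big[1+u(1-u)(5-8u)\big]\Big\}-hr^2\ge\frac u{20}(1-2u+5u^3)\ge0 .$$

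For the second, one has
$$\frac{(hW')'}{\mu^2}=\frac{3(1+4u+u^2)}{(1+u+u^2)^2}-1 .$$
This is at most $13/5$, because $1-8u+13u^2+12u^3+6u^4>0$. It is also at most $(17-12u)/5\le U$, because $7-21u+6u^2+14u^3+12u^4>0$.

For the third, recall that $\phi$ is the ground state. Any trial function therefore obeys $\int W\psi^2\le\int[h\psi'^2+(u+B)\psi^2]$. Take $\psi=u-\frac34u^2$ and use
$$(1+u+u^2)^{-1}\ge1-u+u^3(2-u)/3 .$$
The result is $0.01582\,\mu^2\le0.26875+0.07084B$, which implies the claim.

## Appendix B: The four test functions

### 1. Series

We put $s=1-v$ and $x=p\xi$, and note that $q=e^{-p}v$ with $e^{-p}=0.163033\ldots$. The expansions are
$$a=1+6(Q+Q^3+Q^4+2Q^7+Q^9+\cdots),$$
$$c^3=27(Q+3Q^2+9Q^3+13Q^4+24Q^5+27Q^6+50Q^7+51Q^8+81Q^9+\cdots).$$
The coefficients of $Q^j$ grow at most like $j^2$, so the omitted terms do not affect the bounds below.

Removing the zero at $v=1$, we write $a(-q)=s\Lambda(v)$ and $-c^3(-q)/a^2(-q)=vN(v)/s^2$. For $|v|\le1$,
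$$\Lambda=1+0.021799(v+v^2)-0.004202v^3+0.000037(v^4+v^5+v^6)+\cdots,$$
$$N=4.4019-2.3449v+0.9612v^2-0.1537v^3+0.0199v^4+0.0007v^5+0.001v^6+\cdots .$$
The values at $+q$ follow from $v\to-v$. For $0\le v\le1$, these series give
$$1/s-0.0218-0.044v\le-\ell(-q)/v\le1/s-0.0217,\tag{B1}$$
$$\ell(q)/v\le(1+v)^{-1}-0.0217+0.0432v+0.0141v^2,\tag{B2}$$
$$2.86+0.88s+0.49s^2\le N(v)\le2.90+0.82s+0.69s^2,\qquad N(-v)\ge4.40+2.34v+0.96v^2.\tag{B3}$$

### 2. Positivity of $\mathcal R$

We first show that $g_i(Q)\ge0$ for $0<Q<1$, which makes the $\delta_1$ term nonnegative.

One has $E\le1$ and $b\ge\max[0,1-(a-1)/2]$. Hence
$$b^3\ge1-\tfrac32(a-1),\qquad c^3/a^2\le(a-1)+\tfrac72(1-1/a).$$
In addition,
$$1-1/a\le\ell\le a-1 .$$
The lower bound is $Qa'\ge a-1$. For $Q\le e^{-p}$, the upper bound follows from $Qa'\le6Q+36Q^2$. For $Q=e^{-pz}$ with $z\le1$, it follows from Eq. (3.4), which gives $\ell\le1/(pz)$ and $a\ge2/z$. Inserting these bounds into Eq. (3.7) yields $g_i\ge0$.

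For the $\delta_2$ term, Eq. (3.3) shows that it suffices to have
$$-\int_1^\infty g_i(-q)\frac{w^m}{t+1}\,dt\ge0\qquad(m\ge4).\tag{B4}$$
We use Eqs. (B1) and (B3), together with $1-a(-q)\ge6q$, $E(-q)\ge1$ and
$$g_1+\ell=7.75Q+44.25Q^2+67.75Q^3-25.25Q^4+210Q^5+\cdots .$$
They give $-g_i(-q)\ge v\psi_i$, where
$$\begin{aligned}\psi_1&=1.285-1.177v-1/s,&\quad\psi_2&=1.162-1/s,\\ \psi_3&=5.17-0.82/s-2.9/s^2,&\psi_4&=1.591-0.132v+2.18/s-2.9/s^2.\end{aligned}$$
Each $\psi_i$ increases with $t$, and so does $w$. It is thus enough to check $m=4$. This is the condition $\langle\psi_i\rangle\ge0$, where the average has weight $v\xi^4(2+\xi)^{-5}d\xi$.

The moments are ratios of Tricomi functions:
$$\langle v^{l-1}\rangle=\frac{\mathsf U(5,1,2lp)}{\mathsf U(5,1,2p)},\qquad24\,\mathsf U(5,1,2p)=1.202\ldots\times10^{-3}.$$
To four decimals, they are $0.1102,\ 0.0255,\ 0.0084,\ 0.0034,\ 0.0016$ for $l=2,\dots,6$. The remaining moments are below $32/l^5$, since $\mathsf U(5,1,z)\le z^{-5}$. Therefore
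$$\langle v\rangle\le0.1103,\qquad1.148\le\langle1/s\rangle\le1.154,\qquad\langle1/s^2\rangle\le1.397 .$$
The four averages $\langle\psi_i\rangle$ exceed $0.001,\ 0.007,\ 0.17$ and $0.02$, respectively. This proves Eq. (B4).

### 3. Upper bounds on $\kappa_1$ and $\kappa_2$

From Eq. (3.8),
$$\kappa[-\ell]=t\ell(q)-\xi\ell(-q)-4\ell(q^4).$$
The right-hand side of Eq. (B2) is below $0.536$ at $x=0$, and its $x$-derivative is below $0.21$. Also $x/s\le1+x/2+x^2/12$. With Eq. (B1), we get
$$\kappa[-\ell]\le v(1.088+1.40\xi+0.54\xi^2).\tag{B5}$$

For $g_2$, we use
$$\kappa[a-1]=\tfrac52[a(q)-a(-q)]+3[a(q^4)-1]-\frac{12}{t(t^2+3)}\le v\big[5.034-(3+0.94\xi+\xi^2)\big].$$
Here $12e^{p\xi}\ge t(t^2+3)(3+0.94\xi+\xi^2)$ holds coefficient by coefficient in $\xi$. Thus
$$\kappa_2/v\le3.461+0.304\xi-0.626\xi^2<\tfrac72 .$$

For $g_1$, Eq. (3.8) gives
$$\begin{aligned}\kappa[g_1+\ell]={}&(-0.375+16.5\xi+20.25\xi^2)q+46.875q^2\\&+(-141.375+220.5\xi+182.25\xi^2)q^3+451.125q^4\\&+(-177+828\xi+486\xi^2)q^5+595.875q^6\\&+(-906.75+1833\xi+1012.5\xi^2)q^7+\cdots .\end{aligned}$$
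The terms of order $q^5$ and higher which carry no power of $\xi$ have a negative sum. In the other terms of these orders, we use $v^j\le v^3$. Then
$$\kappa[g_1+\ell]\le(-0.061+2.691\xi+3.302\xi^2)v+1.246v^2+(-0.612+1.06\xi+0.85\xi^2)v^3+0.319v^4 .$$
Together with Eq. (B5), the first bound in Eq. (4.2) reduces to
$$e^{3x}(0.973-0.791\xi+0.458\xi^2)-1.246e^{2x}-e^x(-0.612+1.06\xi+0.85\xi^2)-0.319\ge0 .$$
At $x=0$, this function and its first three $x$-derivatives exceed $0.01,\ 0.01,\ 0.3$ and $4$. For $j\ge4$, the $j$th derivative exceeds $0.55\cdot3^j-1.246\cdot2^j-j^2>0$. All Taylor coefficients are positive, so the inequality holds.

### 4. Lower bounds on $\kappa_3$ and $\kappa_4$

Let $R(v)=2.86/(1-v)^2+6/(1+v)^2$. This function is convex and exceeds $8.47$. Equations (3.8) and (B3) give
$$\kappa[-c^3/a^2]=\frac{vN(v)}{(1-v)^2}+\frac{2vN(-v)}{(1+v)^2}-2[a(q)-a(-q)]-\frac{4c^3(q^4)}{a^2(q^4)}\ge v(R+0.21+1.5v^2).$$
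Using $\xi v^2\le1/(2pe)$, we also have
$$\kappa[a-E]=(30-16t)q+(54-64t)q^3+18q^4-96tq^5-\cdots\ge v(2.28-2.61\xi-0.03-0.06v^2).$$
Therefore
$$\kappa_3\ge v\big[R+6(2.28-2.61\xi)\big],\qquad\kappa_4\ge v\big[R+2.4(2.28-2.61\xi)\big]-3\kappa[-\ell].\tag{B6}$$

For any weight $\omega$, Eq. (3.10) and $0\le\hat F\le\theta$ imply
$$\int\omega\hat F\,d\xi\le\tfrac32s_g\,\theta(\infty)+\int(\omega-\kappa[g])_+\,\theta\,d\xi.\tag{B7}$$

*The bound on $I(2)$.* Take $g_3$ and $\omega=43.5v^2$. Then $\omega-\kappa_3\le v\Upsilon$, where
$$\Upsilon(v)=43.5v-R-13.68-8.634\ln v .$$
Since $v^2R''$ increases, $\Upsilon$ is first convex and then concave. The point $v=0.23$ lies in the convex part, and there $\Upsilon>0.22$ and $|\Upsilon'|<0.2$. Moreover $\Upsilon(0.49)>0>\Upsilon(0.5)>-0.06$.

So $\Upsilon$ has a single zero, just below $1/2$. Direct integration gives $\int_0^{1/2}\Upsilon\,dv<1.047$, and hence $\int_0^1\Upsilon_+dv<1.05$. As $\theta<0.9$ for $v\le1/2$, Eq. (B7) gives
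$$43.5\,I(2)\le3\times0.8624+0.9\times1.05/p<3.11 .$$
This is the second bound in Eq. (4.4).

*The bound for $\nu\ge4$.* Take $g_4$, with $\omega=2.86/x^2$ for $x\le1/2$ and $\omega=11.44\,e^{2-4x}$ for $x\ge1/2$.

For $x\le1/2$, Eqs. (B5) and (B6) give $\kappa_4\ge2.86v/s^2+0.69v$. Since $v/s^2\ge1/x^2-1/12$, we have $\kappa_4\ge\omega$ there.

For $x\ge1/2$, we use $\kappa[-\ell]\le v(1+2\xi)$. This follows from Eq. (B5) when $\xi\le0.9$. For larger $\xi$, it follows from Eqs. (B1), (B2) and $2\xi v\le s$. Thus
$$(\kappa_4-\omega)/v\ge R+2.47-12.27\xi-84.6v^3.\tag{B8}$$

Replace $R$ by its tangent at $v=1/3$ on $[0.25,0.46]$, and by its tangent at $v=0.55$ on $[0.46,e^{-1/2}]$. On each interval the right-hand side becomes concave in $v$, and it exceeds $0.15$ at both ends. So $\kappa_4\ge\omega$ for all $v\ge1/4$.

For $v\le1/4$, one has $\theta<0.8711$, and Eq. (B8) gives
$$(\omega-\kappa_4)_+\le84.6v^4+v(12.27\xi-10.94)_+ .$$
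The integral of the right-hand side over this range is below $0.786$. Equation (B7) then yields
$$\int\omega\hat F\,d\xi\le1.2\times0.8624+0.8711\times0.786<1.72 .$$
Finally, $v^\nu\le4e^{-2}\omega/(2.86\nu^2)$ for $\nu\ge4$. This gives the last bound in Eq. (4.4).
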